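# A homogenized bending theory for prestrained plates of critical thickness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a nonlinear bending theory for periodic, prestrained plates whose thickness $h$ is comparable to the square of the period $\varepsilon$. This scaling had been open even without prestrain. The effective density is given by a nonlinear cell problem of shallow-shell type and is in general not quadratic. For arbitrary composites we identify the Γ-limit at all deformations for which prestrain and curvature lie below an explicit threshold. If the stiffness varies only across the thickness and the oscillation of the prestrain lies below that threshold, we obtain the complete Γ-limit. Some threshold is necessary. For the same class of plates with arbitrary prestrain, we also compute the Γ-limit when $\varepsilon^2/h$ diverges slowly.

**MSC-2020:** 74B20, 35B27, 74Q05, 74K20

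## 1 Introduction

**Motivation.** A sheet with patterned prestrain can lower its energy by curling as a whole or by wrinkling on the scale $\varepsilon$ of the pattern. Wrinkles with curvature of order one stretch the midsurface by about $\varepsilon^2$, whereas bending produces strains of order $h$. For $h\gg\varepsilon^2$ the stretching is negligible and the corrector problems are linear. For $h\sim\varepsilon^2$ the two effects compete.

**Scope and main results.** Böhnlein, Neukamm, Padilla-Garza and Sander [1, Theorem 2.8] proved Γ-convergence to an energy $\int_S Q_{\rm hom}^\gamma(\mathrm{II}-B^\gamma_{\rm eff})+\text{const}$ when $h/\varepsilon\to\gamma\in(0,\infty)$. They point out that $\gamma=0$ is not fully understood. The critical scaling
$$\varepsilon^2/h\to\lambda\in(0,\infty)$$
is stated as an open problem in [19], [3] and [2]. We prove the following.

- For every $\lambda$ and every composite, the Γ-limit equals $\int_Sf_\lambda(\mathrm{II})$ below an explicit threshold, where $f_\lambda$ is a nonlinear single-cell formula (Theorem 2.2). For moderate prestrain this determines the limits of almost minimizers (Corollary 2.3).
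- For layered plates the threshold involves only the oscillation of the prestrain, and below it the Γ-limit is identified at every deformation (Theorem 2.2). It need not have the form found in [1] (Example 3.1).
- For layered plates with arbitrary prestrain we find an explicit limit as $\lambda\to\infty$. It shows that the single-cell formula fails far above the threshold (Theorem 3.2).

These results fall short of a complete description. For a fixed $\lambda$ above the threshold we prove an upper and a lower bound, but not that they agree. For $h\ll\varepsilon^2$ our lower bound holds without further restriction, but the matching upper bound requires $\varepsilon^2/h$ to diverge slowly. Unlike [1], we consider a single grain and a bounded prestrain.

**Methods and earlier work.** Compactness and the identification of strains rest on Friesecke, James and Müller [6, 7]. Without prestrain, the regimes $h\gtrsim\varepsilon$, $\varepsilon^2\ll h\ll\varepsilon$ and $h\ll\varepsilon^2$ are treated in [10], [19] and [3], and plates of zero thickness in [13]. The limits $\gamma\to0,\infty$ of the prestrained models are studied in [2]. Velčić [19] observed that a quadratic term enters the strain when $h\sim\varepsilon^2$. A linear coupling between curvature and corrector appears at this scaling for von Kármán shells [11].

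Our lower bound convexifies the energy by a multiple of the determinant. Neukamm and Schäffner [14] used this device in bulk elasticity, following Friesecke–Theil and Conti–Dolzmann–Kirchheim–Müller. Here the multiplier is the oscillating Airy function of the cell problem, and the Gauss equation makes the added term a null Lagrangian.

The recovery sequence uses ideas of Schmidt [17] in curved regions and of Padilla-Garza [15] and Lewicka–Pakzad [12] in flat ones. For large $\lambda$ we use Šverák's quasiconvex functions [18] and a smoothed version of Yoshimura's diamond pattern. Smoothing of folded patterns is developed much further in [4].

**Outline.** Section 2 contains the model and the main theorem, Section 3 treats layered plates, and Section 4 contains the proofs.

## 2 Setup and derivation of the critical plate model

### 2.1 The three-dimensional model

Let $S\subset\mathbb R^2$ be a bounded, simply connected Lipschitz domain with piecewise $C^1$ boundary. Put $I=(-\frac12,\frac12)$, $\Omega=S\times I$, $Y=[0,1)^2$, $\mathbb S=\mathbb R^{2\times2}_{\rm sym}$ and $\mathcal G=\{G\in\mathbb S:\det G=0\}$. We write $\langle\cdot\rangle$ for the mean of a periodic function and $\|\cdot\|$ for the norm of $L^2(I\times Y)$. The upper left $2\times2$ block of a matrix $F$ is $F'$, and $\iota$ extends a $2\times2$ matrix by zeros.

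Let $W(x_3,y,F)\in[0,\infty]$ and $B(x_3,y)\in\mathbb R^{3\times3}_{\rm sym}$ be Borel and $\mathbb Z^2$-periodic in $y$, with $B$ bounded. Uniformly in $(x_3,y)$ we assume
$$W(RF)=W(F)\ \ (R\in SO(3)),\qquad W(F)\ge\alpha\operatorname{dist}^2(F,SO(3)),\qquad W(\mathrm{Id}+F)=Q(F)+o(|F|^2),$$
where $Q=Q(x_3,y,\cdot)$ is quadratic and $\alpha|\operatorname{sym}F|^2\le Q(F)\le\beta|\operatorname{sym}F|^2$. The plate is *layered* if $Q$ does not depend on $y$. The prestrain of a layered plate may still do so.

With $\nabla_h=(\nabla',h^{-1}\partial_3)$, set
$$\mathcal I^h(v)=\frac1{h^2}\int_\Omega W\Big(x_3,\tfrac{x'}\varepsilon,\nabla_hv\,\big(\mathrm{Id}-hB(x_3,\tfrac{x'}\varepsilon)\big)\Big)dx$$
on $H^1(\Omega;\mathbb R^3)$, and $\mathcal I^h=\infty$ elsewhere. Limits are taken along sequences $(\varepsilon,h)\to0$, and Γ-limits in $L^2(\Omega)$.

For an isometric immersion $v\in H^2_{\rm iso}(S;\mathbb R^3)$, let $n=\partial_1v\wedge\partial_2v$ and $\mathrm{II}_v=\nabla v^\top\nabla n$. Then $\mathrm{II}_v\in\mathcal G$ a.e. Limit functionals equal $+\infty$ outside $H^2_{\rm iso}$.

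### 2.2 The cell problem

Let $Q_2(x_3,y,X)=\min_{d\in\mathbb R^3}Q(x_3,y,\iota(X)+d\otimes e_3)$, so that $\alpha|X|^2\le Q_2\le\beta|X|^2$ on $\mathbb S$. The energy of a curvature $A\in\mathbb S$ and a membrane strain $E\in\mathbb S$ is
$$P(y,A,E)=\int_IQ_2(x_3,y,E+x_3A-B')\,dx_3 .$$
A *corrector* $(M,\zeta,\phi)$ consists of $M\in\mathbb S$, $\zeta:\mathbb R^2\to\mathbb R^2$ and $\phi:\mathbb R^2\to\mathbb R$. Its *fields* at $G\in\mathbb S$ are
$$A=G-\nabla^2\phi,\qquad E=M+\operatorname{sym}\nabla\zeta+\lambda\phi\,G+\tfrac\lambda2\nabla\phi\otimes\nabla\phi. \tag{1}$$
The single-cell formula is
$$f_\lambda(G)=\inf\big\{\langle P(\cdot,A,E)\rangle:\ M\in\mathbb S,\ \zeta\in H^1_{\rm per}(Y),\ \phi\in H^2_{\rm per}(Y)\big\}.$$
For $\lambda=0$ and $B=0$ this is the formula of [19].

A corrector is *bounded* if $\zeta$ and $\phi$ are smooth and bounded together with all their derivatives. Using the upper mean $\overline{\langle F\rangle}=\limsup_{R\to\infty}\sup_z R^{-2}\int_{z+(0,R)^2}F$, define
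$$f^+_\lambda(G)=\inf\big\{\overline{\langle P(\cdot,A,E)\rangle}:\ (M,\zeta,\phi)\text{ bounded}\big\}.$$

For a minimizer of the single-cell problem, the stress $\sigma=\partial_EP(\cdot,A,E)$ is orthogonal to constants and to periodic symmetric gradients. Hence $\sigma=\operatorname{cof}\nabla^2\chi$ for a unique $\chi\in H^2_{\rm per}(Y)$ with $\langle\chi\rangle=0$. We call $G$ *stable* if some minimizer satisfies $\lambda\|\chi\|_\infty\le\alpha/6$.

**Proposition 2.1.**

(a) The infimum $f_\lambda(G)$ is attained. The function $f_\lambda$ is continuous, $f_\lambda^+$ is upper semicontinuous, $f_\lambda(G)\ge c|G|^2-C$, and $f^+_\lambda(G)\le f_\lambda(G)\le\beta\|x_3G-B'\|^2$.

(b) For each stable $G$ there is an affine function $T_G\le f_\lambda$ with $T_G(G)=f_\lambda(G)$.

(c) If $\lambda^2\beta f_\lambda(G)\le\alpha^2$, then $G$ is stable. If the plate is layered and $\lambda\|B'-\langle B'\rangle\|\le\alpha/\beta$, then every $G$ is stable. In both cases the minimizing fields are unique.

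(Proof in Section 4.1.)

Let $f_\lambda^-$ be the supremum of $0$ and all the functions $T_G$ constructed in that proof. It is convex and agrees with $f_\lambda$ at stable matrices.

### 2.3 The limit model and convergence results

**Theorem 2.2 (Γ-convergence at the critical scaling).** Let $\varepsilon^2/h\to\lambda\in(0,\infty)$.

(a) *(Compactness.)* If $\mathcal I^h(v_h)$ is bounded, then up to translations and a subsequence, $v_h\to v\in H^2_{\rm iso}$ and $\nabla_hv_h\to(\nabla v,n)$ in $L^2(\Omega)$.

(b) *(Lower bound.)* If $v_h\to v$ in $L^2(\Omega)$, then $\liminf\mathcal I^h(v_h)\ge\int_Sf^-_\lambda(\mathrm{II}_v)$.

(c) *(Recovery sequence.)* For each $v\in H^2_{\rm iso}$ there are $v_h\to v$ in $H^1(\Omega)$ with $\limsup\mathcal I^h(v_h)\le\int_Sf^+_\lambda(\mathrm{II}_v)$.

Consequently
$$\Gamma\text{-}\lim\mathcal I^h(v)=\int_Sf_\lambda(\mathrm{II}_v)\,dx'$$
whenever $\mathrm{II}_v$ is a.e. stable. This is the case

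(i) for any composite, if $\lambda\|x_3\mathrm{II}_v(x')-B'\|\le\alpha/\beta$ for a.e. $x'$;

(ii) for **every** $v\in H^2_{\rm iso}$, if the plate is layered and $\lambda\|B'-\langle B'\rangle\|\le\alpha/\beta$.

(Proof in Sections 4.2 and 4.3.)

Without prestrain, (i) covers every composite, every $\lambda$, and every $v$ with $|\mathrm{II}_v|\le\sqrt{12}\,\alpha/(\beta\lambda)$.

**Corollary 2.3 (Almost minimizers).** Let $\varepsilon^2/h\to\lambda\in(0,\infty)$, and assume either $\lambda\|B'\|<\alpha/\beta$ or the hypothesis of (ii). Then $\inf\mathcal I^h\to|S|\min_{\mathcal G}f_\lambda$. Every limit $v$ of almost minimizers satisfies $\mathrm{II}_v\in\operatorname{argmin}_{\mathcal G}f_\lambda$ a.e.

(Proof in Section 4.2.)

## 3 The microstructure–properties relation for layered plates

**Example 3.1.** Let $Q(F)=|\operatorname{sym}F|^2$ and $B=\rho\,x_3\cos(2\pi y_1)\,e_1\otimes e_1$, with $\lambda|\rho|\le\sqrt{24}$. Then (ii) applies.

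The minimizing fields are unique, hence independent of $y_2$, and so $\phi=\phi(y_1)$. Taking $\langle\phi\rangle=0$ and minimizing over $M$ and $\zeta$ leaves $E=\lambda G_{22}\phi\,e_2\otimes e_2$. The optimal $\phi$ is a multiple of $\cos2\pi y_1$, and
$$f_\lambda(G)=\frac{|G|^2}{12}+\frac{\rho^2}{24}\cdot\frac{3\lambda^2G_{22}^2}{4\pi^4+3\lambda^2G_{22}^2}.$$
For $\rho\neq0$ this is not a quadratic polynomial on $\mathcal G$.

Now consider any layered plate. Write
$$\bar P(y,A):=\min_EP(y,A,E)=Q_b(A)-2b(y):A+c(y),\qquad q(G)=\langle\bar P(\cdot,G)\rangle .$$
Here $Q_b$ is a positive definite quadratic form, and $b,c$ are bounded and periodic. The energy gained by wrinkles in the direction of a unit vector $\xi$ is
$$g(\xi)=\frac1{Q_b(\xi\otimes\xi)}\sum_{k\in\mathbb Z^2\setminus\{0\},\ k\parallel\xi}|\hat b_k:\xi\otimes\xi|^2,$$
where $\hat b_k$ are the Fourier coefficients of $b$. For each $\delta>0$ the set $\{g>\delta\}$ is finite. Hence $g$ is upper semicontinuous and attains its maximum $g_*$. For $G=\kappa\,\xi\otimes\xi$ put
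$$f_\infty(G)=q(G)-g(\xi)-\Big(\sqrt{g_*-g(\xi)}-\sqrt{Q_b(G)}\Big)_+^2. \tag{2}$$
The value $f_\infty(0)=q(0)-g_*$ does not depend on $\xi$. If $g(\xi)<g_*$, then $\kappa\mapsto f_\infty(\kappa\,\xi\otimes\xi)$ has a corner at $0$.

**Theorem 3.2 (Far above the threshold).** Let the plate be layered, with arbitrary bounded prestrain.

(a) If $\varepsilon^2/h\to\infty$ and $v_h\to v$ in $L^2(\Omega)$, then $\liminf\mathcal I^h(v_h)\ge\int_Sf_\infty(\mathrm{II}_v)$.

(b) $\limsup_{\lambda\to\infty}f_\lambda^+\le f_\infty$ on $\mathcal G$.

(c) There is a function $\lambda_0(h)\to\infty$ such that $\mathcal I^h$ Γ-converges to $\int_Sf_\infty(\mathrm{II}_v)$ whenever $\varepsilon^2/h\to\infty$ and $\varepsilon^2/h\le\lambda_0(h)$.

(d) If $g_*>0$, there is $G\in\mathcal G$ with $f_\lambda^+(G)<f_\lambda(G)$ for all large $\lambda$. Thus the smallness condition in Theorem 2.2(ii) cannot be dropped.

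(Proof in Sections 4.4 and 4.5.)

## 4 Proofs

### 4.1 The cell problem: Proof of Proposition 2.1

The operator $\operatorname{curl}\operatorname{curl}E=\partial_{22}E_{11}+\partial_{11}E_{22}-2\partial_{12}E_{12}$ annihilates symmetric gradients and maps $\frac12\nabla w\otimes\nabla w$ to $-\det\nabla^2w$. The fields (1) therefore satisfy the Gauss equation
$$\operatorname{curl}\operatorname{curl}E=\lambda(\det G-\det A). \tag{3}$$

**Step 1 (Proof of (a)).** A constant added to $\phi$ can be absorbed in $M$, so we may take $\langle\phi\rangle=0$ and $\langle\zeta\rangle=0$. An energy bound controls $\phi$ in $H^2$, and then $M$ and $\zeta\in H^1$ by Korn's inequality. Since $H^2$ embeds compactly in $W^{1,4}$, the direct method gives existence and lower semicontinuity in $G$.

Both $f_\lambda$ and $f_\lambda^+$ are infima of continuous functions, hence upper semicontinuous. The three inequalities follow from $\langle A\rangle=G$, from the density of smooth periodic correctors, and from testing with the zero corrector.

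**Step 2 (Proof of (b)).** Let $(A_*,E_*)$ be minimizing fields at $G$, with stress $\sigma=\operatorname{cof}\nabla^2\chi$. By (3) and $\langle\chi\rangle=0$, the fields of every periodic corrector, at any $\tilde G\in\mathbb S$, satisfy
$$\langle\sigma:E+\lambda\chi\det A\rangle=0. \tag{4}$$
Put
$$\tau=\partial_AP(\cdot,A_*,E_*)-\lambda\chi\operatorname{cof}A_*,\qquad\Sigma=\langle\tau\rangle .$$
Vary $\phi$, and differentiate (4) to compute the variation of $\langle\sigma:E\rangle$. This gives $\langle\tau:\nabla^2\psi\rangle=0$ for all periodic $\psi$. Hence
$$\operatorname{cof}(\tau-\Sigma)=\operatorname{sym}\nabla\vartheta\quad\text{for some }\vartheta\in H^1_{\rm per}. \tag{5}$$

The function
$$L(y,A,E)=P(y,A,E)-\lambda\chi\det A-\sigma:E-\tau:A$$
is quadratic in $(A,E)$ and critical at $(A_*(y),E_*(y))$. Let $L_*\in L^1(Y)$ be its value there. Since $|\det X|\le|X|^2/2$,
$$L(y,A,E)-L_*(y)\ge\alpha|E-E_*|^2+\Big(\frac\alpha{12}-\frac{\lambda|\chi|}2\Big)|A-A_*|^2. \tag{6}$$
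If $\lambda\|\chi\|_\infty\le\alpha/6$, the right-hand side is nonnegative. Averaging (6) and using (4) and (5), we obtain
$$f_\lambda(\tilde G)\ge T_G(\tilde G):=\langle L_*\rangle+\Sigma:\tilde G,$$
with equality at $\tilde G=G$. If $\lambda\|\chi\|_\infty<\alpha/6$, then (6) also gives uniqueness of the minimizing fields.

**Step 3 (Proof of (c)).** We have $\sum_{k\ne0}|k|^{-4}\le\sum_{j\ge1}8j^{-3}<\pi^2$. Fourier expansion therefore gives $\|\chi\|_\infty\le\|\sigma\|_{L^2(Y)}/(4\pi)$.

Write $Q_2(X)=\mathbb LX:X$ and $X_*=E_*+x_3A_*-B'$. Then $\sigma=2\int_I\mathbb LX_*$ and $|\mathbb LX|^2\le\beta Q_2(X)$, so $\|\sigma\|^2_{L^2}\le4\beta f_\lambda(G)$. If $\lambda^2\beta f_\lambda(G)\le\alpha^2$, then $\lambda\|\chi\|_\infty\le\alpha/(2\pi)<\alpha/6$.

For a layered plate, the energy is the sum of the energies of $\langle X_*\rangle$ and $\tilde X=X_*-\langle X_*\rangle$. Comparison with the corrector $(\langle E_*\rangle,0,0)$ gives
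$$\Big\langle\int_IQ_2(\tilde X)\Big\rangle\le\beta\|B'-\langle B'\rangle\|^2 .$$
Since $\langle\sigma\rangle=0$, we have $\sigma=2\int_I\mathbb L\tilde X$. Thus $\|\sigma\|_{L^2}\le2\beta\|B'-\langle B'\rangle\|$, and we conclude as before. ∎

### 4.2 Compactness and lower bound: Proofs of Theorem 2.2(a), (b) and Corollary 2.3

For a deformation $v_h$, let $e_h(x')$ be its energy per unit area, so that $\mathcal I^h(v_h)=\int_Se_h$. Put
$$Z_h=\frac{\sqrt{\nabla_hv_h^\top\nabla_hv_h}-\mathrm{Id}}h,\qquad A_h=12\int_Ix_3Z_h'\,dx_3 .$$
Since $B$ is bounded,
$$|A_h|^2+h^{-2}\int_I\operatorname{dist}^2(\nabla_hv_h,SO(3))\,dx_3\le C(1+e_h). \tag{7}$$
Part (a) now follows from [6, Theorem 4.1]. By the identification of the limiting strain in [6] (recalled in [1, Section 3.1]), bounded energy and $v_h\to v$ imply
$$A_h\rightharpoonup\mathrm{II}_v\quad\text{in }L^2(S). \tag{8}$$

On the scale $\varepsilon$ the plate is in the von Kármán regime if $\lambda<\infty$, and in the regime of linearized isometries if $\lambda=\infty$.

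**Lemma 4.1 (Blow-up).** Let $\varepsilon^2/h\to\lambda\in(0,\infty]$, let $U$ be a square or a disc, and suppose $\int_Ue_h(\varepsilon y)\,dy\le C$. Along a subsequence there are $\bar R_h\in SO(3)$, $w\in H^2(U)$ and $E\in L^2(U;\mathbb S)$ such that, with $A=-\nabla^2w$:

1. $\varepsilon^{-1}\big(\bar R_h^\top\nabla_hv_h(\varepsilon y,x_3)-\mathrm{Id}\big)\to e_3\otimes\nabla w-\nabla w\otimes e_3$ in $L^2$;
2. $Z_h'(\varepsilon y,x_3)\rightharpoonup E+x_3A$ in $L^2$;
3. $\operatorname{curl}\operatorname{curl}E=-\lambda\det A$ if $\lambda<\infty$, and $\det A=0$ if $\lambda=\infty$;
4. $\liminf\int_U\psi_h\,e_h(\varepsilon y)\ge\int_U\psi\,P(y,A,E)$ whenever $0\le\psi_h\to\psi$ uniformly and $\psi$ is bounded.

*Proof.* The map $\varepsilon^{-1}v_h(\varepsilon y,x_3)$ is a deformation of a plate of thickness $t=h/\varepsilon\to0$. By (7) its energy is $O(h^2)$, and $h^2/t^2=\varepsilon^2\to0$, $h^2/t^4\to\lambda^2$.

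We apply [7, Lemmas 1 and 2]. They give item 1 and rotation fields $R_h$ such that $G_h=(R_h^\top\nabla_hv_h-\mathrm{Id})/h$ converges weakly, with $\operatorname{sym}G_h'\rightharpoonup E+x_3A$. They also give $u\in H^1$ with $E=\operatorname{sym}\nabla u+\frac\lambda2\nabla w\otimes\nabla w$ if $\lambda<\infty$, and with $\operatorname{sym}\nabla u+\frac12\nabla w\otimes\nabla w=0$ if $\lambda=\infty$. This proves item 3.

We have $|Z_h|\le|G_h|$, and $\{|G_h|>h^{-1/2}\}$ has vanishing measure. Outside this set we expand $Z_h$ and $W$ at the identity. This gives item 2 and, by weak lower semicontinuity, item 4. ∎

**Lemma 4.2 (Large squares with free boundary).** Let $G$ be stable, let $\Sigma$ be as in Section 4.1, and let $U_K=(0,K)^2$ with $K\in\mathbb N$. If $A,E\in L^2(U_K;\mathbb S)$, $A$ is a Hessian, and $\operatorname{curl}\operatorname{curl}E=-\lambda\det A$, then
$$K^{-2}\int_{U_K}\big(P(y,A,E)-\Sigma:A\big)\ge T_G(0)-CK^{-1/2},$$
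with $C$ independent of $K$, $A$ and $E$.

*Proof.* We may assume that the left-hand side is at most $T_G(0)$. Coercivity then gives $\int|A|^2+|E|^2\le CK^2$.

Take $\eta\in C_c^\infty(U_K;[0,1])$ equal to $1$ at distance at least $\sqrt K$ from the boundary, with $|\nabla\eta|+|\nabla^2\eta|\le CK^{-1/2}$. Using $P-\Sigma:A\ge-C$ and (6),
$$\int(P-\Sigma:A)\ge\int\eta L_*+\int\eta\,(\lambda\chi\det A+\sigma:E)+\int\eta\,(\tau-\Sigma):A-CK^{3/2}.$$
The first integral on the right equals $K^2T_G(0)+O(K^{3/2})$.

Testing the Gauss equation with $\eta\chi\in H_0^2$ turns the second into $\int\operatorname{cof}\big(\eta\nabla^2\chi-\nabla^2(\eta\chi)\big):E$. By (5) and $\operatorname{div}\operatorname{cof}A=0$, the third equals $-\int(\vartheta\otimes\nabla\eta):\operatorname{cof}A$. Both are $O(K^{3/2})$ by Cauchy–Schwarz. ∎

*Proof of Theorem 2.2(b).* We may assume that $\mathcal I^h(v_h)$ converges to a finite limit. Fix a stable $G$ and $K\in\mathbb N$. We claim that
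$$\liminf_{h\to0}\ \inf\ K^{-2}\int_{U_K}(e_h-\Sigma:A_h)(\varepsilon y)\,dy\ge T_G(0)-CK^{-1/2},$$
where the infimum runs over all deformations of $\varepsilon U_K\times I$. Indeed, almost minimizing deformations have bounded energy by (7), so Lemmas 4.1 and 4.2 apply.

By periodicity, the same bound holds uniformly on all squares $\varepsilon(z+U_K)$ with $z\in K\mathbb Z^2$. Sum over the squares contained in an open set $U\subset S$, use (8), and let $K\to\infty$. This gives
$$\liminf\int_Ue_h\ge\int_UT_G(\mathrm{II}_v).$$
The left-hand side is nonnegative and superadditive on disjoint open sets. Since $f_\lambda^-$ is the supremum of $0$ and countably many $T_G$, optimizing over finite families of disjoint open sets proves the claim. ∎

*Proof of Corollary 2.3.* Every $G\in\mathcal G$ is the second fundamental form of a cylinder. So Theorem 2.2(c) gives $\limsup\inf\mathcal I^h\le|S|\min_{\mathcal G}f_\lambda$. In case (ii) we have $f^-_\lambda=f_\lambda$, and the result follows.

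Otherwise $f_\lambda(0)<t_*:=\alpha^2/(\beta\lambda^2)$. If $f_\lambda(G)>t_*$, the segment from $0$ to $G$ contains a matrix $G_1$ with $f_\lambda(G_1)=t_*$. It is stable, and $T_{G_1}(0)<t_*=T_{G_1}(G_1)$, so $T_{G_1}(G)>t_*$. Hence $f^-_\lambda\ge\min\{f_\lambda,t_*\}$ everywhere. Theorem 2.2(a) and (b) finish the proof. ∎

### 4.3 Recovery sequence: Proof of Theorem 2.2(c)

**Lemma 4.3.** Let $v\in C^\infty(\bar S;\mathbb R^3)$ be isometric, $V=\{\mathrm{II}_v\ne0\}$ and $U=S\setminus\bar V$. The fields
$$\operatorname{sym}\nabla u+a\,\mathrm{II}_v+\tfrac12\nabla w\otimes\nabla w,\qquad u,a\in C^\infty(\bar S),\quad w\in C_c^\infty(U),$$
are dense in $L^2(S;\mathbb S)$.

*Proof.* Let $\mathcal L$ be the closure of the fields with $w=0$, and let $\sigma\perp\mathcal L$. Extended by zero, $\sigma$ is divergence free on $\mathbb R^2$. Since $\mathbb R^2\setminus\bar S$ is connected, $\sigma=\operatorname{cof}\nabla^2\psi$ for a continuous $\psi\in H^2(\mathbb R^2)$ that vanishes outside $S$.

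The open set $V\cap S$ is smoothly foliated by segments that point along $\ker\mathrm{II}_v$ and have both endpoints on $\partial S$ [8]. The relation $\sigma:\mathrm{II}_v=0$ says that $\psi$ is affine along these segments. Hence $\psi=0$ on $\bar V$, and $\sigma=0$ a.e. on $\bar V$. So $\mathcal L$ contains every field that vanishes on $U$.

Since $\mathcal L$ also contains the constants, it remains to approximate positive semidefinite fields supported in $U$. These are limits of finite sums $\sum r_j^2\,\xi_j\otimes\xi_j$ with $r_j\in C_c^\infty(U)$ and constant unit vectors $\xi_j$. Each summand is produced by the corrugation step of [12]. Replace $(u,w)$ by
$$\Big(u-\tfrac{2r}N\sin(Nx\cdot\xi)\nabla w-\tfrac{r^2}{2N}\sin(2Nx\cdot\xi)\,\xi,\quad w+\tfrac{2r}N\sin(Nx\cdot\xi)\Big).$$
This changes $\operatorname{sym}\nabla u+\frac12\nabla w\otimes\nabla w$ by $r^2\xi\otimes\xi+O(1/N)$. ∎

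**Step 1 (Choice of correctors).** Isometries in $C^\infty(\bar S)$ are dense in $H^2_{\rm iso}$ [9], and $f^+_\lambda$ is upper semicontinuous with quadratic growth. By a diagonal argument it suffices to treat smooth $v$, up to an arbitrary error $\delta>0$ in the energy. Write $\mathrm{II}=\mathrm{II}_v$ and $R=(\nabla v,n)$.

The function $f_\lambda^+$ is the infimum of countably many continuous functions $\Phi_j$, each the energy of one bounded corrector $(M_j,\zeta_j,\phi_j)$. Choose $J$ with $\int_S\min_{j\le J}\Phi_j(\mathrm{II})\le\int_Sf^+_\lambda(\mathrm{II})+\delta$.

Cover almost all of $S$ by finitely many disjoint small squares, on each of which one index $j\le J$ is almost optimal. Multiplying the corresponding correctors by cut-off functions of $x'$ gives smooth $M(x')$, $\zeta(x',y)$ and $\phi(x',y)$. Let $A(x',y)$ and $E(x',y)$ be their fields (1) at $G=\mathrm{II}(x')$, with derivatives taken in $y$. They are bounded independently of the cut-offs, so we can arrange
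$$\limsup_{\varepsilon\to0}\int_SP(y,A,E)\big|_{y=x'/\varepsilon}\,dx'\le\int_Sf_\lambda^+(\mathrm{II})+2\delta .$$

At the cost of another $\delta$, Lemma 4.3 lets us assume
$$M=\operatorname{sym}\nabla u+a\,\mathrm{II}+\tfrac12\nabla w\otimes\nabla w,\qquad w\,\mathrm{II}=0.$$
The vector $d$ that minimizes $Q(\iota(E+x_3A)+d\otimes e_3-B)$ is affine in $(A,E)$, with bounded periodic coefficients. We approximate these coefficients in $L^2(I\times Y)$ by smooth ones. This gives a smooth $d(x',x_3,y)$ with bounded derivatives, again at the cost of $\delta$.

**Step 2 (The ansatz).** Evaluate all two-scale functions at $y=x'/\varepsilon$, and put
$$\omega_h=\sqrt h\,w+\varepsilon^2\phi+ha,\qquad u_h=hu+\varepsilon h\big(\zeta-\sqrt\lambda\,\phi\nabla w\big),\qquad p_h=v+(\nabla v)u_h+\omega_hn .$$
Since $\partial_{ij}v=-\mathrm{II}_{ij}n$ and $\nabla n=\nabla v\,\mathrm{II}$,
$$\nabla p_h=\nabla v\,(\mathrm{Id}+\nabla u_h+\omega_h\mathrm{II})+n\otimes(\nabla\omega_h-\mathrm{II}\,u_h).$$
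Using $w\,\mathrm{II}=0$, we have uniformly
$$\nabla u_h+\omega_h\mathrm{II}=h\big(\nabla u+a\,\mathrm{II}+\nabla_y\zeta-\sqrt\lambda\,\nabla w\otimes\nabla_y\phi+\lambda\phi\,\mathrm{II}\big)+o(h),$$
$$\nabla\omega_h-\mathrm{II}\,u_h=\sqrt h\,\big(\nabla w+\sqrt\lambda\,\nabla_y\phi\big)+o(\sqrt h).$$
The mixed terms cancel in the metric, so $\nabla p_h^\top\nabla p_h=\mathrm{Id}+2hE+o(h)$. Also $\nabla^2p_h=-A\,n+o(1)$. The unit normal $n_h$ of $p_h$ therefore satisfies $n_h\to n$, $\nabla n_h=O(1)$ and $\nabla p_h^\top\nabla n_h=A+o(1)$.

Define
$$v_h=p_h+hx_3n_h+h^2R\int_0^{x_3}d(x',s,x'/\varepsilon)\,ds .$$
Since $h^2/\varepsilon=o(h)$, we get $\nabla_hv_h\to R$ uniformly and
$$\nabla_hv_h^\top\nabla_hv_h=\mathrm{Id}+2h\operatorname{sym}\big(\iota(E+x_3A)+d\otimes e_3\big)+o(h).$$
Polar decomposition, frame indifference and the expansion of $W$ now give $\limsup\mathcal I^h(v_h)\le\int_Sf_\lambda^+(\mathrm{II})+4\delta$. ∎

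### 4.4 Upper bound for large λ: Proof of Theorem 3.2(b)

We rotate coordinates so that $\xi=e_1$. Upper means of bounded functions are unaffected, as one sees by tiling. Two fields are called *close* if the upper mean of their squared difference is small. Close fields have almost the same energy.

The first lemma shows that a plate can be shortened along its rulings at almost no cost.

**Lemma 4.4.** Fix $\lambda>0$, $G=\kappa\,e_1\otimes e_1$, a bounded corrector $(M,\zeta,\phi)$ and $s<M_{22}$. There are bounded correctors $(\tilde M,\tilde\zeta,\tilde\phi)$ with $\tilde M_{22}=s$ whose fields are arbitrarily close to those of $(M,\zeta,\phi)$.

*Proof.* **Step 1 ($\kappa=0$).** Let $\lambda r^2=M_{22}-s$ and $\psi=\frac{2r}N\sin(Ny_2)$. Take
$$\tilde M=M-\lambda r^2e_2\otimes e_2,\qquad\tilde\phi=\phi+\psi,\qquad\tilde\zeta=\zeta-\lambda\phi\nabla\psi-\tfrac{\lambda r^2}{2N}\sin(2Ny_2)\,e_2 .$$
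The fields change by $O(N)$. Let $N\to0$.

**Step 2 (A diamond pattern for $\kappa\ne0$).** Triangulate the plane by the lattice translates of the triangle with vertices $(0,0),(2,0),(1,1)$ and of its point reflection. Let $w_0$ be the piecewise affine interpolant of $-\kappa y_1^2/2$. Then $\phi_0=w_0+\kappa y_1^2/2$ is periodic and Lipschitz, and $\partial_2\phi_0\not\equiv0$.

Let $\phi_d$ be a mollification of $\phi_0$ at scale $d\ll1$. Then $A_d=G-\nabla^2\phi_d$ is minus the Hessian of the mollified $w_0$. It is bounded by $C/d$ and supported within distance $d$ of the edges, so $\langle|A_d|^2\rangle\le C/d$.

Its determinant vanishes outside discs of radius $Cd$ around the vertices. There is one vertex per period, and $\langle\det A_d\rangle=\det G=0$. Hence the Fourier coefficients of $\det A_d$ are bounded by $C\min\{1,d|k|\}$.

Choose $M_d$ and a periodic $\zeta_d$ that minimize $\langle|E_d|^2\rangle$. By (3),
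$$\langle|E_d|^2\rangle\le C\sum_{k\ne0}|k|^{-4}\min\{1,d|k|\}^2\le Cd^2|\log d| .$$
Since $\langle E_d\rangle=0$, we also have $(M_d)_{22}=-\frac\lambda2\langle(\partial_2\phi_d)^2\rangle\le-c$.

Now set $d=\ell^{-3/2}$ and rescale:
$$(M^\ell,\zeta^\ell,\phi^\ell)=\big(\ell^2M_d,\ \ell^3\zeta_d(\cdot/\ell),\ \ell^2\phi_d(\cdot/\ell)\big).$$
The fields become $A_d(\cdot/\ell)$ and $\ell^2E_d(\cdot/\ell)$. For large $\ell$,
$$M^\ell_{22}\le-c\ell^2,\qquad\langle|A^\ell|^2+|E^\ell|^2\rangle\le C\ell^{3/2}.$$

**Step 3 (Insertion in bands).** Adding a constant to $\phi^\ell$ and compensating in $M^\ell$, we arrange $M^\ell_{11}=M_{11}$ without changing the fields. Define $\theta=O(\ell^{-2})$ by $\theta M_{22}^\ell+(1-\theta)M_{22}=s$.

Divide the plane periodically into horizontal bands of heights $\theta L$ and $(1-\theta)L$. Let $N(y_2)$ be the unit-scale mollification of the step function with values $M^\ell$ and $M$ on these bands. Since $N_{11}$ is constant, $N=\tilde M+\operatorname{sym}\nabla\zeta_0$ with $\zeta_0(y_2)$ periodic and $\tilde M_{22}=s$.

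With cut-offs $\eta^\ell,\eta$ for the two families of bands, take
$$\tilde\phi=\eta^\ell\phi^\ell+\eta\phi,\qquad\tilde\zeta=\zeta_0+\eta^\ell\zeta^\ell+\eta\zeta .$$
The new fields agree with the respective old ones except in layers of bounded width, where they are bounded independently of $L$. As $L\to\infty$, their squared distance from the original fields is at most $C\theta\ell^{3/2}+o(1)$. Finally let $\ell\to\infty$. ∎

**Lemma 4.5.** Let $\mu(y_1)\in\mathbb R$ and $N(y_1)\in\mathbb S$ be smooth with a common period, with $\langle\mu\rangle=\kappa$ and $N_{22}$ constant. Let $z$ and $\varphi$ be smooth and bounded together with all derivatives. Then
$$A=\mu\,e_1\otimes e_1-\nabla^2\varphi,\qquad E=N+\operatorname{sym}\nabla z+\lambda\mu\varphi\,e_1\otimes e_1+\tfrac\lambda2\nabla\varphi\otimes\nabla\varphi$$
are the fields of a bounded corrector at $\kappa\,e_1\otimes e_1$.

*Proof.* Let $\psi(y_1)$ be periodic with $\psi''=\kappa-\mu$. Since $N_{22}$ is constant, we can write
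$$N-\lambda\big(\kappa\psi+\tfrac12\psi'^2\big)e_1\otimes e_1=M+\operatorname{sym}\nabla\zeta_0$$
with $\zeta_0(y_1)$ periodic. Insert $\phi=\psi+\varphi$ and $\zeta=\zeta_0+z-\lambda\psi'\varphi\,e_1$ into (1). ∎

*Proof of Theorem 3.2(b).* **Step 1 (Mixing with flat strips).** We claim that for $G_1\in\mathcal G$ and $0<\theta<1$,
$$f^+_\lambda(\theta G_1)\le\theta f^+_\lambda(G_1)+(1-\theta)f_\lambda^+(0). \tag{9}$$
Write $G_1=\kappa_1e_1\otimes e_1$. Take almost optimal correctors $(M^1,\zeta^1,\phi^1)$ at $G_1$ and $(M^0,\zeta^0,\phi^0)$ at $0$. By Lemma 4.4 we may assume $M^1_{22}=M^0_{22}$.

Use vertical strips of widths $\theta L$ and $(1-\theta)L$. Let $(\mu,N)$ be the mollified step function with values $(\kappa_1,M^1)$ and $(0,M^0)$. With cut-offs $\eta_1,\eta_0$ for the strips, apply Lemma 4.5 to $\varphi=\eta_1\phi^1+\eta_0\phi^0$ and $z=\eta_1\zeta^1+\eta_0\zeta^0$. The transition layers have bounded width and carry bounded fields, so $L\to\infty$ gives (9).

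**Step 2 (Wrinkles in one direction).** We claim that for all $\kappa\in\mathbb R$ and all $\xi$,
$$\limsup_{\lambda\to\infty}f^+_\lambda(\kappa\,\xi\otimes\xi)\le q(\kappa\,\xi\otimes\xi)-g(\xi). \tag{10}$$
The right-hand side is the minimum of $\langle P(\cdot,A,E)\rangle$ over all periodic $E\in L^2$ and all periodic $A=\mu(\xi\cdot y)\,\xi\otimes\xi$ with $\langle\mu\rangle=\kappa$.

Approximate the optimal $E$ by a trigonometric polynomial, and take $\xi=e_1$. It then suffices to approximate fields of the form
$$A=\kappa_i\,e_1\otimes e_1,\qquad E=E_i+E^\sharp\qquad\text{for }y_1\in J_i .$$
Here the $J_i$ are finitely many intervals repeated periodically, the constants $\kappa_i\ne0$ have mean $\kappa$, and $E_i\in\mathbb S$. The field $E^\sharp$ is a finite sum of Fourier modes with nonzero frequency in $y_2$.

Apply Lemma 4.4 with $\lambda=1$ to the correctors $(E_i,0,0)$. We obtain correctors $(M_i,\zeta_i,\phi_i)$ with a common value of $(M_i)_{22}$, whose fields are close to $(\kappa_ie_1\otimes e_1,E_i)$. Next choose periodic cut-offs $\eta_i(y_1)$ that equal $1$ on almost all of $J_i$. Mollify the step function $(\kappa_i,M_i)$ to obtain $(\mu,N)$, equal to $(\kappa_i,M_i)$ on $\operatorname{supp}\eta_i$.

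The equation
$$\operatorname{sym}\nabla z_0+\mu\varphi_0\,e_1\otimes e_1=\Big(\sum_i\eta_i\Big)E^\sharp$$
has a smooth solution with bounded derivatives. Indeed, for a right-hand side $X(y_1)e^{i\omega y_2}$ with $\omega\ne0$, the amplitudes are
$$z_2=\frac{X_{22}}{i\omega},\qquad z_1=\frac{2X_{12}-z_2'}{i\omega},\qquad\varphi_0=\frac{X_{11}-z_1'}\mu .$$

Apply Lemma 4.5 with
$$\varphi=\lambda^{-1}\Big(\varphi_0+\sum_i\eta_i\,\phi_i(\sqrt\lambda\,y)\Big),\qquad z=z_0+\lambda^{-1/2}\sum_i\eta_i\,\zeta_i(\sqrt\lambda\,y).$$
Where $\eta_i=1$, the resulting fields equal those of $(M_i,\zeta_i,\phi_i)$ evaluated at $\sqrt\lambda\,y$, plus $(0,E^\sharp)$, up to $O(\lambda^{-1/2})$. Elsewhere they are bounded, in the limit $\lambda\to\infty$, independently of the cut-offs. This proves (10).

**Step 3 (Conclusion).** By (10) with $\kappa=0$ and an optimal $\xi$, we have $\limsup f^+_\lambda(0)\le q(0)-g_*$.

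Let $G=\kappa\,\xi\otimes\xi\ne0$ and $\Delta=g_*-g(\xi)$. If $Q_b(G)\ge\Delta$, then (10) is the assertion. Otherwise use (9) and (10) with $\theta=\sqrt{Q_b(G)/\Delta}$ and $G_1=G/\theta$. The resulting bound is (2). ∎

### 4.5 Lower bound for large λ: Proofs of Theorem 3.2(a), (c), (d)

We use two known results.

**Cylinders.** If $w\in H^2_{\rm loc}(\mathbb R^2)$ and $\det\nabla^2w=0$, then
$$\nabla^2w=\mu(\xi\cdot y)\,\xi\otimes\xi\quad\text{for some }\mu,\xi. \tag{11}$$
Indeed, Pakzad's theorem [16], applied on growing discs, shows that $\nabla w$ is continuous and that each point has a neighbourhood, or a full line through it, on which $\nabla w$ is constant. Lines carrying different values cannot cross. Unless $\nabla w$ is constant, all these lines are therefore parallel, and (11) follows.

**Šverák's function.** Let $D_+(A)=\det A$ if $A\in\mathbb S$ is positive definite, and $D_+(A)=0$ otherwise. This function is quasiconvex for Hessians [18]. Hence, by [5], if $\nabla^2w_h\rightharpoonup\nabla^2w$ in $L^2$ generates the Young measure $(\nu_x)$, then for a.e. $x$,
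$$D_+(\nabla^2w(x)+X)\le\int D_+(A+X)\,d\nu_x(A)\qquad\text{for all }X\in\mathbb S. \tag{12}$$

*Proof of (a).* We may assume that $\mathcal I^h(v_h)$ converges to a finite limit. Fix $S'\Subset S$, $\delta>0$, and a continuous even function $\hat g>g$ on the unit circle, with maximum $\hat g_*$. On $\mathcal G$ define the lower semicontinuous function
$$F(\kappa\,\xi\otimes\xi)=q(\kappa\,\xi\otimes\xi)-\hat g(\xi)\quad(\kappa\ne0),\qquad F(0)=q(0)-\hat g_* .$$
Let $j$ be a smooth radial probability density supported in the unit disc, and put $j_K=K^{-2}j(\cdot/K)$.

**Step 1 (Energy of cylinders).** For $K$ large, all $z\in\mathbb R^2$, and all $A=\mu(\xi\cdot y)\,\xi\otimes\xi$ in $L^2_{\rm loc}$, we claim that
$$\int j_K\,\bar P(z+y,A)\,dy\ge F(G)-\delta(1+|G|),\qquad G=\int j_KA. \tag{13}$$

Let $\Pi_{K,\xi}$ be the orthogonal projection in $L^2(j_K\,dy)$ onto functions of $\xi\cdot y$. Expanding around $G$ and completing the square bounds the left-hand side below by
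$$\int j_K\bar P(z+y,G)\,dy-\frac{\big\|\Pi_{K,\xi}\big((b(z+\cdot)-\langle b\rangle):\xi\otimes\xi\big)\big\|^2_{L^2(j_K)}}{Q_b(\xi\otimes\xi)} .$$
The first term is $q(G)+o(1)(1+|G|)$, uniformly in $z$.

If $K\to\infty$ and $\xi_K\to\xi$, the fraction has upper limit at most $g(\xi)$. To see this, approximate $b$ by a trigonometric polynomial. The projections of modes not parallel to $\xi$ tend to zero, by the Riemann–Lebesgue lemma on each chord of the disc. The remaining modes are estimated by $\|\Pi_{K,\xi}\|\le1$ and Parseval's identity.

By compactness of the circle, the fraction is at most $\hat g(\xi)$ for all $\xi$ and $z$ once $K$ is large. This proves (13). Fix such a $K$.

**Step 2 (Local averages).** Write $[X](x)=\int j_K(y)X(x+\varepsilon y)\,dy$, and set
$$H_h=[A_h],\qquad\bar v_h=\Big[\int_Iv_h\,dx_3\Big],\qquad N_h=\Big[\int_Ih^{-1}\partial_3v_h\,dx_3\Big].$$
In $L^2(S')$ we have $H_h\rightharpoonup\mathrm{II}_v$, $\bar v_h\to v$ and $N_h\to n$. By [7, Theorem 6], $\nabla_hv_h$ is within $Ch$ in $L^2$ of a field bounded in $H^1(S)$. Since $h\ll\varepsilon$, it follows that $\bar v_h$ is bounded in $H^2(S')$. Along a subsequence, $H_h$ generates a Young measure $(\nu_x)$.

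Suppose $x_h\in S'$ are points at which the Hardy–Littlewood maximal function of $e_h$ is bounded. Apply Lemma 4.1 on growing discs centred at the point of $\varepsilon\mathbb Z^2$ nearest to $x_h$. Along a subsequence, the blow-ups of $A_h$ converge weakly to a Hessian on $\mathbb R^2$ with zero determinant. It has the form (11).

Thus $H_h(x_h)\to G\in\mathcal G$. By items 1 and 4 of Lemma 4.1 and by (13),
$$\nabla^2\bar v_h(x_h)+N_h(x_h)H_h(x_h)\to0,\qquad\liminf\,[e_h](x_h)\ge F(G)-\delta(1+|G|).$$

The maximal function exceeds $\Lambda$ only on a set of measure at most $C/\Lambda$. Therefore $\operatorname{dist}(H_h,\mathcal G)\to0$ and $\nabla^2\bar v_h+nH_h\to0$ in measure. Likewise $(\tilde F(H_h)-[e_h])_+\to0$ in measure, for every bounded continuous $\tilde F$ that lies below $F-\delta(1+|\cdot|)$ on $\mathcal G$.

So $\nu_x$ is supported in $\mathcal G$, and monotone convergence gives
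$$\liminf\mathcal I^h(v_h)\ge\int_{S'}\int F\,d\nu_x\,dx-C\delta, \tag{14}$$
where $C$ depends only on $S$, the material and the energy bound.

**Step 3 (The bending direction persists).** We claim that for a.e. $x$ with $\mathrm{II}_v(x)\ne0$, the ray $\mathcal R=(0,\infty)\,\mathrm{II}_v(x)$ satisfies
$$\int_{\mathcal R}|A|\,d\nu_x\ge|\mathrm{II}_v(x)|. \tag{15}$$

For $e\in\{\pm e_1,\pm e_2,\pm e_3\}$, the Hessians of $-e\cdot\bar v_h$ generate the image of $\nu_x$ under multiplication by $e\cdot n(x)$. Choosing $e$ suitably and rotating, we may assume that (12) holds for a measure $\nu$ on $\mathcal G$ with barycentre $\kappa\,e_1\otimes e_1$, where $\kappa>0$.

Take $X=t\operatorname{diag}(-s^2,1)$ with $t>0$ small. If $A\in\mathcal G$ and $A+X$ is positive definite, then $A_{11}>0$, so $A\ge0$. Moreover $\det(A+X)\le t(A_{11}-s^2A_{22})$. Hence (12) gives
$$\kappa-ts^2\le\int_{\{A\ge0\}}(A_{11}-s^2A_{22})_+\,d\nu .$$
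Letting $t\to0$ and then $s\to\infty$ proves (15).

**Step 4 (Conclusion).** Subtract from $F$ the affine function $\langle c\rangle-\hat g_*-2\langle b\rangle:G$. The remainder is nonnegative and vanishes at $0$. On the ray in direction $\pm\xi\otimes\xi$ it equals $Q_b+\Delta$, where $\Delta=\hat g_*-\hat g(\xi)$.

The remainder is therefore at least $\psi(1_{\mathcal R}\sqrt{Q_b})$, where
$$\psi(s)=s^2+\Delta-(\sqrt\Delta-s)_+^2$$
is convex and nondecreasing on $[0,\infty)$, with $\psi(0)=0$. By Jensen's inequality and (15), $\int F\,d\nu_x$ is at least the expression (2) at $\mathrm{II}_v(x)$, with $\hat g$ in place of $g$. Where $\mathrm{II}_v(x)=0$, the same bound follows from nonnegativity of the remainder.

Insert this in (14), and let $\delta\downarrow0$, $\hat g\downarrow g$ and $S'\uparrow S$. ∎

*Proof of (c).* Let $\mathcal I_\infty(v)=\int_Sf_\infty(\mathrm{II}_v)$. Choose $v^1,v^2,\dots\in H^2_{\rm iso}$ such that the pairs $(v^i,\mathcal I_\infty(v^i))$ are dense in the graph of $\mathcal I_\infty$ in $L^2\times\mathbb R$. Put
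$$J_i(\lambda)=\sup_{\lambda'\ge\lambda-1}\int_Sf^+_{\lambda'}(\mathrm{II}_{v^i}).$$
By (b) and Fatou's lemma, $\limsup_{\lambda\to\infty}J_i(\lambda)\le\mathcal I_\infty(v^i)$.

By Theorem 2.2(c) and compactness of $[2,j]$, there are $h_j\downarrow0$ with the following property. If $h\le h_j$, $i\le j$ and $\varepsilon^2/h\in[2,j]$, then some deformation within $1/j$ of $v^i$ has energy at most $J_i(\varepsilon^2/h)+1/j$.

Set $\lambda_0=j$ on $(h_{j+1},h_j]$. Then the upper Γ-limit is at most $\mathcal I_\infty$ at every $v^i$, and hence everywhere by its lower semicontinuity. Part (a) supplies the lower bound. ∎

*Proof of (d).* Choose $\xi$ with $g(\xi)<g_*$; any irrational direction will do. Choose $G=\kappa\,\xi\otimes\xi$ with $0<Q_b(G)<g_*-g(\xi)$.

As $\lambda\to\infty$, the minimizing fields for $f_\lambda(G)$ remain bounded in $L^2(Y)$. By (3) and the weak continuity of the Hessian determinant, any weak limit $A=G-\nabla^2\phi$ has zero determinant. By (11) and $\langle A\rangle=G\ne0$, it has the form $\mu(\xi\cdot y)\,\xi\otimes\xi$. Consequently
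$$\liminf_{\lambda\to\infty}f_\lambda(G)\ge q(G)-g(\xi)>f_\infty(G)\ge\limsup_{\lambda\to\infty}f^+_\lambda(G).\qquad∎$$
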